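\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of uniqueness by the partial Neumann-to-Dirichlet map
in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imanuvilov, Uhlmann and Yamamoto proved that a potential in $W^1_p(\Omega)$,
$p>2$, on a bounded planar domain is determined by the Neumann-to-Dirichlet
map on any non-empty open part of the boundary. We give a short proof that
uses no Carleman estimate, no Morse phase and no stationary phase, and that
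applies unchanged to potentials in $L^p(\Omega)$, $p>2$. The phase depends
on a parameter in $\R^3$. After Fourier transformation in this parameter,
the difference of the potentials becomes a measure carried by a surface,
while all error terms are absolutely continuous.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, not necessarily simply
connected, whose boundary is smooth and has outward unit normal
$\nu=(\nu_1,\nu_2)$. Fix a non-empty relatively open set
$\wG\subset\partial\Omega$. For a complex-valued $q\in L^p(\Omega)$, $p>2$,
and $f\in L^2(\wG)$, consider weak solutions $u\in W^1_2(\Omega)$ of
\begin{equation}\label{bvp}
(\Delta+q)u=0\quad\mbox{in }\Omega,\qquad
\partial_\nu u\vert_{\wG}=f,\qquad
\partial_\nu u\vert_{\partial\Omega\setminus\wG}=0 .
\end{equation}
The partial Neumann-to-Dirichlet map is
$$
N_{q,\wG}:f\mapsto u\vert_{\wG},
$$
and its domain $D(N_{q,\wG})$ consists of those $f$ for which (\ref{bvp})
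is solvable. We allow zero to be a Neumann eigenvalue. In that case
$N_{q,\wG}(f)$ means the set of traces of all solutions of (\ref{bvp}).
The inverse problem is to find $q$ from $N_{q,\wG}$. It is modeled on
impedance tomography with electrodes confined to one part of the surface of
a body.

The subject began with Calder\'on \cite{C}. With data on the whole boundary,
uniqueness is due to Sylvester and Uhlmann \cite{SU} in dimensions three and
higher. In the plane it is due to Nachman \cite{N} and to Astala and
P\"aiv\"arinta \cite{AP} for conductivities, and to Bukhgeim \cite{Bu} for
general potentials. Bukhgeim's theorem was extended to $L^p$ with $p>2$ by
Bl\aa sten, Imanuvilov and Yamamoto \cite{BIY}, to $p>4/3$ by Bl\aa sten,
Tzou and Wang \cite{BTW}, and recently to $p>1$ by C\^arstea and Wang
\cite{CW} and by Feizmohammadi \cite{F}. For the Dirichlet-to-Neumann map on
an arbitrary subboundary of a planar domain, see Imanuvilov, Uhlmann and
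Yamamoto \cite{IUY1} and Imanuvilov and Yamamoto \cite{IY}. Riemann surfaces
are treated by Guillarmou and Tzou \cite{GT} and by Tzou \cite{T}.

For the map $N_{q,\wG}$, uniqueness in $W^1_p(\Omega)$, $p>2$, is Theorem 1
of Imanuvilov, Uhlmann and Yamamoto \cite{IUY2}. Their proof needs a
Carleman estimate with degenerate weight, holomorphic Morse phases,
amplitudes with prescribed zeros, several correction terms, and an expansion
of oscillatory integrals up to $o(1/\tau)$. The purpose of this note is to
prove their theorem without these tools. The derivative of the potential
then plays no role, and we obtain the following statement.

\begin{theorem}\label{main}
Let $p>2$ and $q_1,q_2\in L^p(\Omega)$; in particular, one may take
$q_1,q_2\in W^1_p(\Omega)$. Suppose that
$D(N_{q_1,\wG})\subset D(N_{q_2,\wG})$ and that the two maps agree on
$D(N_{q_1,\wG})$. Then $q_1=q_2$ almost everywhere in $\Omega$.
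\end{theorem}

As in \cite{IUY2}, the case of an insulated cavity follows by applying the
theorem to a smaller domain.

\begin{corollary}
Let $G$ be a smooth domain such that $\overline G\subset\Omega$ and
$\Omega\setminus\overline G$ is connected. Then a potential in
$L^p(\Omega\setminus\overline G)$, $p>2$, is determined by the
Neumann-to-Dirichlet map on $\wG\subset\partial\Omega$, with zero Neumann
data on $\partial G\cup(\partial\Omega\setminus\wG)$.
\end{corollary}

The proof uses complex geometrical optics solutions with phase
$\frac12(k_1F+k_2F^2+k_3F^3)$, $k\in\R^3$, where $F$ is holomorphic, is real
on the inaccessible boundary, and has a single zero. In the usual
orthogonality identity the leading term is the Fourier transform, in $k$, of
a measure on a surface in $\R^3$. Every other term contains at least two
oscillatory integrations, and the convolution of two such surface measures
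is absolutely continuous. Hence the leading term vanishes by itself.
No rate of decay in $k$ has to be estimated.

Several ingredients come from earlier work. Holomorphic phases and the form
of the integral equation (\ref{inteq}) go back to \cite{Bu}. Phases that are
real on the inaccessible boundary were introduced in \cite{IUY1}. Our pairs
$(U_+,U_-)$ can be viewed as functions on the doubled domain, in the spirit
of \cite{T}. Statements close to Propositions \ref{ext}--\ref{PQ} are
obtained in \cite{GT,T} from a boundary Riemann--Roch theorem; we prove them
directly. The inversion in Proposition \ref{cgo} is the large-frequency step
of Wiener's lemma \cite{W}, in an operator form like that of Beceanu and
Goldberg \cite{BG}. That nonlinear terms are less singular than the linear
one is familiar from the recovery of singularities \cite{SuU}, and
parameters of the phase are integrated out in \cite{BIY,BTW,CW}. What
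appears to be new is the use of three parameters to make the linear term
singular with respect to all the others.

\medskip
{\bf Notations.}
We assume $2<p<\infty$, identify $x=(x_1,x_2)$ with $z=x_1+ix_2$, and put
$\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$,
$\partial_{\overline z}=\frac12(\partial_{x_1}+i\partial_{x_2})$. On the
boundary, $\partial_\tau=\nu_1\partial_{x_2}-\nu_2\partial_{x_1}$ is the
tangential derivative. The components of $\partial\Omega$ are
$\gamma_0,\dots,\gamma_n$, numbered so that $\gamma_0$ meets $\wG$. We fix
an open arc $\Gamma\subset\wG\cap\gamma_0$ with
$\overline\Gamma\ne\gamma_0$ and set $\Gamma_0=\partial\Omega\setminus\Gamma$.

For $\C^2$-valued functions $U=(U_+,U_-)$ we use the operators
$$
\cD=\diag(2\partial_{\overline z},2\partial_z),\qquad
\cD'=\diag(2\partial_z,2\partial_{\overline z}),
$$
$$
B_0U=U_+-U_-,\qquad B_1U=(\nu_1-i\nu_2)U_++(\nu_1+i\nu_2)U_- .
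$$
Then $\cD\cD'=\cD'\cD=\Delta$, and on $\partial\Omega$
\begin{equation}\label{bdry}
B_1\cD U=\partial_\nu(U_++U_-)+i\partial_\tau B_0U .
\end{equation}

We take for granted the uniqueness in the Cauchy problem for harmonic
functions and the following classical $L^p$ theory \cite{ADN,Si}. For
$l=1,2,3$, the solution of $\Delta v=g$, $v\vert_{\partial\Omega}=b$
satisfies
$\Vert v\Vert_{W^l_p(\Omega)}\le
C(\Vert g\Vert_{W^{l-2}_p(\Omega)}+\Vert b\Vert_{W^l_p(\Omega)})$.
If $\int_\Omega g\,dx=\int_{\partial\Omega}b\,d\sigma$, then the problem
$\Delta v=g$, $\partial_\nu v=b$ has a unique solution of mean zero, and
$\Vert v\Vert_{W^2_p(\Omega)}\le
C(\Vert g\Vert_{L^p(\Omega)}+\Vert b\Vert_{C^1(\partial\Omega)})$.

Finally, $\widehat\mu(k)=\int e^{ik\cdot\xi}d\mu(\xi)$ for a finite complex
measure $\mu$ on $\R^3$, and
$$
A=\{\widehat h;\ h\in L^1(\R^3)\},\qquad
\Vert\widehat h\Vert_A=\Vert h\Vert_{L^1(\R^3)},
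$$
is the Wiener algebra. It is a Banach algebra under pointwise
multiplication, and $\widehat\mu\in A$ if and only if $\mu$ is absolutely
continuous. Multiplication by $e^{ik\cdot\xi}$ is an isometry of $A$ that is
strongly continuous in $\xi$, since it translates $h$. Fix
$\chi\in C_0^\infty(\{|k|<1\})$ with $\chi=1$ for $|k|\le\frac12$, and let
$\eta_R(k)=1-\chi(k/R)$. Multiplication by $\chi(k/R)$ convolves $h$ with an
approximate identity. So multiplication by $\eta_R$ is bounded on $A$
uniformly in $R$, and it tends to zero as $R\to\infty$, uniformly on compact
subsets of $A$.

\section{Proof of Theorem 1}

The first three propositions concern only the domain.

\begin{proposition}\label{ext}
There are linear operators $H_\pm$, bounded on $W^1_p(\Omega)$ and on
$W^2_p(\Omega)$, such that $H_+b$ is holomorphic, $H_-b$ is
antiholomorphic, and $H_+b+H_-b=b$ on $\Gamma_0$.
\end{proposition}

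{\bf Proof.} For $1\le j\le n$ let $\omega_j$ be the harmonic function equal
to $1$ on $\gamma_j$ and to $0$ on the rest of $\partial\Omega$. All
$\omega_j$ vanish on $\Gamma$, so by uniqueness in the Cauchy problem the
functions $\partial_\nu\omega_j\vert_\Gamma$ are linearly independent. Hence
there are $\beta_j\in C_0^\infty(\Gamma)$ with
$\int_\Gamma\beta_j\partial_\nu\omega_l\,d\sigma=\delta_{jl}$. Let $v$ be
the harmonic function with boundary values
$$
b-\sum_{j=1}^n\beta_j\int_{\partial\Omega}b\,\partial_\nu\omega_j\,d\sigma .
$$
Then $v=b$ on $\Gamma_0$, and $b\mapsto v$ is bounded on both spaces. For
smooth $b$, Green's formula gives
$$
\int_{\gamma_j}\partial_\nu v\,d\sigma
=\int_{\partial\Omega}v\,\partial_\nu\omega_j\,d\sigma=0,\qquad 1\le j\le n .
$$
The total flux is zero, so the flux through $\gamma_0$ vanishes too. Thus
the holomorphic form $\partial_zv\,dz=\frac12(dv+i*dv)$ has no periods. By
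density the same holds for every $b\in W^1_p(\Omega)$. Let $H_+b$ be the
primitive of this form with mean zero, and let $H_-b=v-H_+b$. The bounds
follow from Poincar\'e's inequality. $\square$

\begin{proposition}\label{phase}
For each $z_0\in\Omega$ there are a holomorphic function
$F\in W^2_p(\Omega)$, real on $\Gamma_0$, and a constant $C$ such that
\begin{equation}\label{zero}
C^{-1}|z-z_0|\le|F(z)|\le C|z-z_0|\quad\mbox{in }\Omega .
\end{equation}
\end{proposition}

{\bf Proof.} If $\gamma_0$ is the outer contour, let $F_0=z-z_0$. Otherwise
let $F_0=(z-z_0)/(z-c)$, with $c$ inside the hole bounded by $\gamma_0$. In
both cases $F_0$ has winding number zero along $\gamma_1,\dots,\gamma_n$.
Since $\Gamma_0\cap\gamma_0$ is an arc, some real
$b\in C^\infty(\overline\Omega)$ is an argument of $F_0$ on $\Gamma_0$. The
function $h=H_+b+\overline{H_-b}$ is holomorphic and bounded, and
$\Re h=b$ on $\Gamma_0$. Take $F=F_0e^{-ih}$. $\square$

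\begin{proposition}\label{PQ}
There are bounded linear operators
$P,Q:L^p(\Omega;\C^2)\to W^1_p(\Omega;\C^2)$ such that
$$
\cD'Pg=\cD Qg=g\quad\mbox{in }\Omega,\qquad
B_1Pg=B_0Qg=0\quad\mbox{on }\Gamma_0 .
$$
Moreover, $Q$ maps $W^1_p(\Omega;\C^2)$ into $W^2_p(\Omega;\C^2)$.
\end{proposition}

{\bf Proof.} Let $\Delta_0^{-1}$ be the inverse of the Dirichlet Laplacian,
and fix $\beta\in C_0^\infty(\Gamma)$ with integral $1$. Let $v$ be the
solution of mean zero of
$$
\Delta v=\tfrac12(g_++g_-),\qquad
\partial_\nu v=\tfrac12\beta\int_\Omega(g_++g_-)\,dx,
$$
and let $w=\frac12\Delta_0^{-1}(g_+-g_-)$. Define $Pg=\cD(v+w,v-w)$. Then
$\cD'Pg=g$, and (\ref{bdry}) gives
$B_1Pg=2\partial_\nu v+2i\partial_\tau w=0$ on $\Gamma_0$.

Next put $W=\cD'\Delta_0^{-1}g$ and $b=W_+-W_-$, and define
$Qg=(W_+-H_+b,\,W_-+H_-b)$. Then $\cD Qg=\cD W=g$, and
$B_0Qg=b-H_+b-H_-b=0$ on $\Gamma_0$. The mapping properties follow from the
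$L^p$ theory and Proposition \ref{ext}. $\square$

\medskip
From now on $z_0$ and $F$ are fixed. For $k\in\R^3$ we set
$$
\Phi_k=\tfrac12(k_1F+k_2F^2+k_3F^3),\qquad
\psi=(\Im F,\Im F^2,\Im F^3):\overline\Omega\to\R^3 .
$$
Thus $\Phi_k$ is holomorphic and real on $\Gamma_0$, and
$\Phi_k-\overline{\Phi_k}=ik\cdot\psi$. Writing $F=s+it$, we have
\begin{equation}\label{kappa}
\psi=\kappa(s,t),\qquad \kappa(s,t)=(t,\ 2st,\ 3s^2t-t^3).
\end{equation}
The next proposition takes the place of all oscillatory integral estimates.

\begin{proposition}\label{two}
For $g\in L^1(\Omega\times\Omega)$ and any choice of the two signs, the
function
$$
k\mapsto\int_\Omega\int_\Omega g(x,y)e^{ik\cdot(\pm\psi(x)\pm\psi(y))}dxdy
$$
belongs to $A$, with norm at most $\Vert g\Vert_{L^1(\Omega\times\Omega)}$.
\end{proposition}

{\bf Proof.} This function is the Fourier transform of the image of the
measure $g\,dxdy$ under $\Psi(x,y)=\pm\psi(x)\pm\psi(y)$. The image has
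total variation at most $\Vert g\Vert_{L^1}$, so it is enough to show that
preimages of null sets under $\Psi$ are null. By (\ref{kappa}),
$$
\det\big(\partial_t\kappa(s,t),\,\partial_s\kappa(s,t),\,
\partial_s\kappa(s',t')\big)=12\,tt'(s'-s).
$$
Hence $d\Psi$ has rank $3$ wherever
$$
F'(x)\,F'(y)\,\Im F(x)\,\Im F(y)\,\Re\big(F(y)-F(x)\big)\ne0 .
$$
Each factor is real analytic and not identically zero, so this condition
holds on an open subset of $\Omega\times\Omega$ of full measure. Near any
point of that subset, $\Psi$ is a projection $\R^4\to\R^3$ in suitable
smooth coordinates, and the claim follows from Fubini's theorem. $\square$

\medskip
We now construct the solutions. Let $X=C(\overline\Omega;A\times A)$, with
the supremum norm. Its elements are written as functions
$r(x,k)=(r_+(x,k),r_-(x,k))$.

\begin{proposition}\label{cgo}
For each $q\in L^p(\Omega)$ there exist $R>0$ and $r\in X$ such that, for
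$|k|\ge R$, the function
\begin{equation}\label{sol}
u(x,k)=e^{\Phi_k}(1+r_+(x,k))+e^{\overline{\Phi_k}}(1+r_-(x,k))
\end{equation}
belongs to $W^2_p(\Omega)$ and satisfies $(\Delta+q)u=0$ in $\Omega$ and
$\partial_\nu u=0$ on $\Gamma_0$.
\end{proposition}

{\bf Proof.} Put $\one=(1,1)$ and
$$
E=\diag(e^{\Phi_k},e^{\overline{\Phi_k}}),\qquad
\Theta=\overline E^{\,-1}E=\diag(e^{ik\cdot\psi},e^{-ik\cdot\psi}).
$$

{\it Step 1: an integral equation.} Suppose that, for some $k$, a function
$m\in C(\overline\Omega;\C^2)$ solves
\begin{equation}\label{inteq}
m=\one+T_km,\qquad T_km:=-Q\big(\Theta^{-1}P(q\Theta m)\big).
\end{equation}
By Proposition \ref{PQ}, $V=-P(q\Theta m)$ is in $W^1_p$, and so
$m=\one+Q\Theta^{-1}V$ is in $W^2_p$. Let $U=Em$. Since $E$ commutes with
$\cD$ and $\overline E$ commutes with $\cD'$,
$$
\cD U=E\Theta^{-1}V=\overline EV,\qquad
\Delta U=\overline E\,\cD'V=-qU .
$$
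On $\Gamma_0$ both $E$ and $\overline E$ equal the scalar $e^{\Phi_k}$.
There we therefore have $B_0U=e^{\Phi_k}B_0m=0$ and
$B_1\cD U=e^{\Phi_k}B_1V=0$. By (\ref{bdry}), $u=U_++U_-$ has
$\partial_\nu u=0$ on $\Gamma_0$. It remains to solve (\ref{inteq}) for
large $|k|$ in the form $m=\one+r(\cdot,k)$ with $r\in X$.

\smallskip
{\it Step 2: the operators $T_k$ act on $X$.} Let $\mathcal K$ be the space
of $2\times2$ matrix kernels with entries in
$C(\overline\Omega;L^1(\Omega))$, normed by
$\sup_x\int_\Omega|K(x,y)|dy$. A partition of unity in $x$ shows that finite
sums of kernels
\begin{equation}\label{rank}
\alpha(x)\beta(y)^{\top},\qquad
\alpha\in C(\overline\Omega;\C^2),\quad\beta\in L^1(\Omega;\C^2),
\end{equation}
are dense in $\mathcal K$. In particular, kernels may be taken jointly
measurable.

By Morrey's inequality, $P$ and $Q$ are bounded from $L^p$ to
$C^{1-2/p}(\overline\Omega)$. By the Riesz representation theorem their
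kernels are thus continuous in $x$ with values in $L^{p'}(\Omega)$, where
$p'=p/(p-1)$. So there are $K,L\in\mathcal K$ such that, for continuous $g$,
$$
Qg(x)=\int_\Omega K(x,y)g(y)dy,\qquad
-P(qg)(x)=\int_\Omega L(x,y)g(y)dy .
$$
Any kernel in $\mathcal K$ acts on $X$ by the same formula, read as an
$A$-valued integral, and the operator norm is bounded by a constant times
the norm of the kernel. Multiplication by $\Theta^{\pm1}$ is bounded on $X$,
because $\psi$ is continuous. Consequently $T=K\Theta^{-1}L\Theta$ is
bounded on $X$, and $(Tr)(\cdot,k)=T_k\,r(\cdot,k)$.

A non-zero function $\alpha\in C(\overline\Omega;\C^2)$ that is independent
of $k$ does not lie in $X$. Nevertheless $T\alpha(x,k):=(T_k\alpha)(x)$
satisfies
\begin{equation}\label{gain}
T\alpha\in X .
\end{equation}
Indeed, its components are finite sums of integrals
$$
\int_\Omega\int_\Omega K_{ij}(x,y)L_{jl}(y,y')\alpha_l(y')\,
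e^{ik\cdot(\pm\psi(y)\pm\psi(y'))}dydy' .
$$
The factor in front of the exponential is a continuous function of $x$ with
values in $L^1(\Omega\times\Omega)$, so Proposition \ref{two} gives
(\ref{gain}).

\smallskip
{\it Step 3: inversion for large $|k|$.} We claim that, for every
$M\in\mathcal K$,
\begin{equation}\label{small}
\Vert\eta_RTM\Vert_{X\to X}\to0\quad\mbox{as }R\to\infty .
\end{equation}
The operators $\eta_RT$ are uniformly bounded, so by density we may assume
that $M$ has the form (\ref{rank}). Then
$$
\eta_RTMr=(\eta_RT\alpha)\int_\Omega\beta(y)^{\top}r(y,\cdot)\,dy,
$$
and $\Vert\eta_RTM\Vert\le C\Vert\beta\Vert_{L^1}\Vert\eta_RT\alpha\Vert_X$.
By (\ref{gain}), the values of $T\alpha$ form a compact subset of
$A\times A$. Hence $\Vert\eta_RT\alpha\Vert_X\to0$, which proves
(\ref{small}).

Taking $M=K$, we can fix $R$ so that
$\eta_RT^2=(\eta_RTK)\Theta^{-1}L\Theta$ has norm less than $1$ on $X$.
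Since $T\one\in X$ by (\ref{gain}), we may define
$$
r=(I+T)(I-\eta_RT^2)^{-1}T\one\in X .
$$
For $|k|\ge R$ we have $\eta_R(k)=1$, and therefore
$(I-T_k)r(\cdot,k)=T_k\one$. This is (\ref{inteq}) for
$m=\one+r(\cdot,k)$. $\square$

\medskip
We can now prove the theorem. Write $q=q_1-q_2$. Let $u_1(x,k)$ and
$u_2(x,k)$ be the solutions (\ref{sol}) for $q_1$ and $q_2$, with a common
$R$. For $|k|\ge R$ put $u=u_1(\cdot,k)$ and $v=u_2(\cdot,-k)$.

The function $u$ solves (\ref{bvp}) with the potential $q_1$ and
$f=\partial_\nu u\vert_{\wG}$. By hypothesis there is a solution $w$ with
the potential $q_2$ and the same $f$ such that $w=u$ on $\wG$. Testing the
equations for $u$ and $w$ with $v$, and the equation for $v$ with $u-w$, we
get
$$
\int_\Omega(q_1u-q_2w)v\,dx=\int_\Omega\nabla(u-w)\cdot\nabla v\,dx
=\int_\Omega q_2(u-w)v\,dx .
$$
No boundary term appears, because $\partial_\nu(u-w)=0$ on $\partial\Omega$,
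$u-w=0$ on $\wG$, and $\partial_\nu v=0$ outside $\wG$. Hence
\begin{equation}\label{orth}
\int_\Omega q\,u_1(x,k)\,u_2(x,-k)\,dx=0,\qquad|k|\ge R .
\end{equation}

Since $\Phi_{-k}=-\Phi_k$, formula (\ref{sol}) gives
$$
u_1(x,k)u_2(x,-k)=2+e^{ik\cdot\psi(x)}+e^{-ik\cdot\psi(x)}+\rho(x,k).
$$
Each term of $\rho$ is a component of a remainder, or a product of two such
components, multiplied by $1$ or by $e^{\pm ik\cdot\psi(x)}$. As $A$ is an
algebra invariant under $k\mapsto-k$, we have $\rho\in C(\overline\Omega;A)$.
Thus $a=-\int_\Omega q(x)\rho(x,\cdot)\,dx$ belongs to $A$. Define a finite
measure on $\R^3$ by
$$
\mu=2\Big(\int_\Omega q\,dx\Big)\delta_0+\psi_*(q\,dx)+(-\psi)_*(q\,dx),
$$
where the star denotes the image of a measure. Then (\ref{orth}) says that
$\widehat\mu(k)=a(k)$ for $|k|\ge R$, and so
$$
\widehat\mu=\chi(\cdot/2R)\,\widehat\mu+\eta_{2R}\,a\quad\mbox{on }\R^3 .
$$
The first term is the Fourier transform of the convolution of $\mu$ with a
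Schwartz function. Both terms therefore lie in $A$, and {\it $\mu$ is
absolutely continuous}.

For $\varepsilon>0$ consider the Borel set
$$
S_\varepsilon=\{\kappa(s,t);\ s^2+t^2<\varepsilon^2,\ t\ne0\}\subset\R^3 .
$$
It is a smooth image of a planar set, so it has Lebesgue measure zero and
$\mu(S_\varepsilon)=0$. By (\ref{kappa}) we have $0\notin S_\varepsilon$ and
$-S_\varepsilon=S_\varepsilon$. Moreover, when $t\ne0$ the first two
coordinates of $\kappa(s,t)$ determine $(s,t)$. Hence
$\pm\psi(x)\in S_\varepsilon$ exactly when $|F(x)|<\varepsilon$ and
$\Im F(x)\ne0$. The set $\{\Im F=0\}$ is null, and we conclude that
$$
0=\mu(S_\varepsilon)=2\int_{\{x\in\Omega;\ |F(x)|<\varepsilon\}}q\,dx .
$$
By (\ref{zero}), for small $\varepsilon$ the domain of integration lies
between the discs about $z_0$ of radii $\varepsilon/C$ and $C\varepsilon$.
Dividing by its area and letting $\varepsilon\to0$, we obtain $q(z_0)=0$
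whenever $z_0$ is a Lebesgue point of $q$. Since $z_0\in\Omega$ was
arbitrary, $q_1=q_2$ almost everywhere. For potentials in $W^1_p(\Omega)$,
which are continuous, the equality holds at every point. $\square$

\end{document}
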